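\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremannounce}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\IH}{\mathsf{P}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Hughes-free division rings and orderable quotients]{On Hughes-free division rings\linebreak and orderable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs Hughes-free division rings for all torsion-free groups whose non-cyclic finitely generated subgroups have non-cyclic bi-orderable quotients. The construction works for arbitrary crossed products and in every characteristic. We transport rational identities along a family of left orders coming from an action on the line. The existence problem for all locally indicable groups remains open, but we reduce it to groups with only cyclic bi-orderable quotients. There are three applications: (1) an existence criterion in terms of Alexander polynomials; (2) existence for Cartesian products of the above groups; (3) an infinite descending chain inside any counterexample.
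\end{abstract}
\maketitle

\section{Introduction}

The function $(1-t)^{-1}$ has two Laurent expansions, $1+t+t^2+\cdots$ and $-t^{-1}-t^{-2}-\cdots$. Over a division ring $B$, a rational expression vanishes in $B((t))$ if and only if it vanishes in $B((t^{-1}))$, because both rings contain $B(t)$. Over other rings this is false. Take $B=\End_k(k[z^{\pm1}])$, let $\theta$ be multiplication by $z$, and let $b$ and $c$ be the coordinate projections onto $k$ and $kz^{-1}$. Then
\begin{equation}\label{eq:asym}
c(1-\theta t)^{-1}b=0\ \text{ in }B((t)),\qquad c(1-\theta t)^{-1}b\neq0\ \text{ in }B((t^{-1})).
\end{equation}
This is the phenomenon one has to rule out when building a division ring out of iterated Laurent expansions.

Malcev \cite{Mal48} and Neumann \cite{Neu49} embedded the group algebra of an orderable group in a division ring of series. Here and below, \emph{orderable} and \emph{ordered} refer to orders invariant on both sides. Hughes \cite{Hug70} considered the larger class of \emph{locally indicable} groups, those in which every non-trivial finitely generated subgroup maps onto $\Z$.

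Let $E*G$ be a crossed product of such a group with a division ring $E$, with basis $(u_g)_{g\in G}$. Let $D$ be a division ring which contains $E*G$ and is generated by it, and write $D_N$ for the division subring generated by $E*N$. Then $D$ is called \emph{Hughes-free} if the following holds. Whenever $H\leq G$ is finitely generated and $H=N\rtimes\langle s\rangle$ with $s\neq1$, the powers of $u_s$ are left linearly independent over $D_N$. Hughes proved that such a $D$ is unique. If it exists for all crossed products, $G$ is called \emph{Hughes-free embeddable}.

It is an open problem whether all locally indicable groups have this property. Orderable groups do, and the property passes to extensions \cite{Hug72}. Combination theorems for graphs of groups are the subject of \cite{FGS}. For group algebras, existence is known in characteristic zero by analytic methods \cite{JL20}, and in any characteristic for groups which are residually locally indicable and amenable \cite{Jai21}. On the other hand, there are diffuse groups whose group algebras in positive characteristic embed in no division ring \cite{MD}.

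We give a local criterion, in the manner of the Burns--Hale criterion for left-orderability \cite{BH72}:

\begin{theoremannounce}(Cor.~\ref{cor:main})\label{ann:one}
Let $G$ be a torsion-free group in which every non-cyclic finitely generated subgroup has a non-cyclic orderable quotient. Then $G$ is Hughes-free embeddable.
\end{theoremannounce}

If ``non-cyclic'' is replaced by ``non-trivial'' in both places, the hypothesis becomes local indicability. We do not ask that the process of passing to kernels should terminate.

The gap between the two hypotheses consists of the following groups. Call a non-trivial finitely generated locally indicable group \emph{exceptional} if all its orderable quotients are cyclic. Examples are $\Z$ and the Klein bottle group.

\begin{theoremannounce}(Theorem~\ref{thm:main})
Let $G$ be locally indicable. A crossed product $E*G$ has a Hughes-free division ring if and only if $E*H$ has one for every exceptional subgroup $H\leq G$.
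\end{theoremannounce}

We cannot treat exceptional groups in general, so this falls short of a solution for all locally indicable groups. Remark~\ref{rmk:klein} explains where the method stops.

Our candidate for $D$ is Dubrovin's ring of operators on Hahn series \cite{Dub87}. Gr\"ater \cite{Gra20} showed that it is the Hughes-free division ring whenever the latter exists. We argue by induction on the complexity of a rational expression, a method due to Hughes \cite{Hug70} and to Dicks, Herbera and S\'anchez \cite{DHS04}. Those authors have a division ring at their disposal, which excludes \eqref{eq:asym}. We do not, so we must show directly that the expansions of an expression along the various characters $H\to\R$ vanish simultaneously.

If the first Betti number $b_1(H)$ is at least two, the sphere of characters is connected, and an openness argument of the kind familiar from \cite{BNS87} suffices. The heart of the paper is the case $b_1(H)=1$, where the sphere consists of two points. In \S\ref{sect:line} we join these points by a family of left orders, along which the series no longer form rings.

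\medskip
\begin{center}\emph{Summary of Applications}\end{center}
\medskip

A finitely generated group $H$ with $b_1(H)=1$ has a unique normal subgroup $N(H)$ with infinite cyclic quotient. Its \emph{Alexander polynomial} is the order of the $\R[t^{\pm1}]$-module $H_1(N(H);\R)$.

\begin{theoremannounce}(Cor.~\ref{cor:alex})
Let $G$ be locally indicable. Suppose that for each finitely generated $H\leq G$ with $b_1(H)=1$, either the Alexander polynomial has a positive real root or $N(H)$ is Hughes-free embeddable. Then $G$ is Hughes-free embeddable.
\end{theoremannounce}

We also obtain a description of any potential counterexample:

\begin{theoremannounce}(Cor.~\ref{cor:chain})
A locally indicable group which is not Hughes-free embeddable contains an infinite chain $H_1>H_2>\cdots$ of exceptional subgroups with $H_{i+1}\leq N(H_i)$.
\end{theoremannounce}

Finally, the hypothesis of Theorem~\ref{ann:one} passes to subgroups of arbitrary Cartesian products (Cor.~\ref{cor:products}).

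\section{Matrices over ordered sets}

Multiplication by a Laurent series is a $\Z\times\Z$ matrix which vanishes on one side of some diagonal. We need such matrices over other ordered sets. Let $B$ be a non-zero ring and $Y$ a totally ordered set.

\begin{definition}
Write $M_Y(B)$ for the set of matrices $T=(T_{xy})_{x,y\in Y}$ over $B$ for which there is no infinite sequence of distinct pairs $(x_i,y_i)$ with
\begin{equation}\label{eq:support}
T_{x_iy_i}\neq0,\qquad x_1\geq x_2\geq\cdots,\qquad y_1\leq y_2\leq\cdots.
\end{equation}
Call $T\in M_Y(B)$ \emph{monotone} if there is an order automorphism $F$ of $Y$ such that $T_{xy}=0$ for $x<F(y)$ and all the \emph{leading entries} $T_{F(y),y}$ are units.
\end{definition}

The support condition says the following. For a well-ordered $Z\subseteq Y$, the non-zero entries in the columns indexed by $Z$ occupy a well-ordered set of rows, with finitely many in each row. Hence $M_Y(B)$ is a ring, and it acts on the column vectors of well-ordered support.

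The next lemma goes back to Dubrovin \cite{Dub87}. We prove it by the minimal bad sequence argument of \cite{NW63}.

\begin{lemma}\label{lem:inverse}
Let $T$ be monotone, let $L$ be the matrix of its leading entries, and write $T=L(1-U)$. Then $T$ is a unit of $M_Y(B)$, and $T^{-1}=\sum_{k\geq0}U^kL^{-1}$, where each entry is a finite sum.
\end{lemma}

\begin{proof}
We have $U_{xy}=0$ unless $x>y$. A \emph{path} is a sequence $y_0<\cdots<y_k$ with all $U_{y_{j+1}y_j}\neq0$. Fix a well-ordered $Z\subseteq Y$. It suffices to exclude an infinite sequence of distinct paths $\gamma_i$ which start in $Z$ and have non-increasing endpoints.

If there is such a sequence, choose one with $\gamma_1$ as short as possible, then with $\gamma_2$ as short as possible, and so on. Only finitely many $\gamma_i$ have length zero. Delete the last step from the others, to obtain paths $\gamma_i'$.

Along a subsequence, the endpoints of the $\gamma'_i$ are strictly decreasing or non-decreasing. In the second case the deleted steps are eventually all equal, by the support condition for $U$. In both cases we get distinct paths $\gamma'_{i_1},\gamma'_{i_2},\ldots$ with non-increasing endpoints. The sequence $\gamma_1,\ldots,\gamma_{i_1-1},\gamma'_{i_1},\gamma'_{i_2},\ldots$ then contradicts minimality.
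\end{proof}

\begin{example}\label{ex:series}
For an ordered group $Q$, let $B((Q))$ be the ring of series $\sum b_gg$ with well-ordered support, where $Q$ commutes with $B$. It embeds in $M_Q(B)$ via $T_{xy}=b_{xy^{-1}}$. A series is monotone exactly when its leading coefficient is a unit, and its inverse is then again a series. We use this notation also for additive groups such as $Q=\R$, writing $t^r$ for the element $r$.
\end{example}

\section{Rational expressions}

From now on we fix a locally indicable group $G$ and a crossed product $E*G$. A \emph{monomial} over $g\in G$ is an element of $E^\times u_g$.

\subsection*{Complexity and source}
The following is a variant of the formalism of \cite{DHS04}, with ordinals in place of rooted trees.

\begin{definition}
Terms and expressions are defined by simultaneous recursion. A \emph{term} is a word
\[
\tau=m_0a_1^{-1}m_1\cdots a_r^{-1}m_r\qquad(r\geq0),
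\]
where the $m_i$ are monomials and the $a_i$ are non-empty expressions. An \emph{expression} is a finite formal sum $e=\tau_1+\cdots+\tau_n$ of terms. Its \emph{denominators} are the $a_i$ occurring in it, at any depth. It is \emph{over} a subgroup $H$ if all monomials occurring in it lie over $H$.

With $\oplus$ denoting the natural sum of ordinals, define the \emph{weight} of a term and the \emph{complexity} of an expression by
\[
w(\tau)=\omega^{c(a_1)}\oplus\cdots\oplus\omega^{c(a_r)},\qquad
c(e)=\omega^{w(\tau_1)}\oplus\cdots\oplus\omega^{w(\tau_n)}.
\]
\end{definition}

These ordinals are below $\varepsilon_0$, so each denominator of $e$ has smaller complexity than $e$. We multiply expressions by concatenation and distributivity. Weights add under concatenation.

Let $e$ be over $H$ and let $\rho\colon E*H\to B$ be a ring homomorphism. We say that $e$ is \emph{defined} under $\rho$ if, recursively, all its denominators have invertible values. It then has a value $\rho(e)\in B$.

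To a non-empty expression we attach a finite set $\Pi(e)\subseteq G$. For a monomial over $g$ it is $\{g\}$, and
\[
\Pi(e+e')=\Pi(e)\cup\Pi(e'),\qquad \Pi(ee')=\Pi(e)\Pi(e'),\qquad \Pi(a^{-1})=\Pi(a)^{-1}.
\]
The \emph{source} of $e$ is the finitely generated group $H(e)=\langle\Pi(e)^{-1}\Pi(e)\rangle$. For $g\in\Pi(e)$ and $g'\in\Pi(e')$ we have
\begin{equation}\label{eq:source}
\begin{gathered}
H(e+e')=\langle H(e),H(e'),g^{-1}g'\rangle,\qquad H(ee')=\langle g'^{-1}H(e)g',H(e')\rangle,\\
H(e^{-1})=gH(e)g^{-1}.
\end{gathered}
\end{equation}

For monomials $m$ and $m'$, exchanging $(mam')^{-1}$ with $m'^{-1}a^{-1}m^{-1}$ changes neither complexity, nor source, nor values. Using such exchanges and \eqref{eq:source}, induction on the construction of $e$ rewrites it as a monomial times an expression over $H(e)$. To decide whether a value of $e$ is zero or a unit, we may therefore assume that $e$ is over its source.

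\subsection*{The inductive hypothesis}
Being locally indicable, $G$ has a Conradian left order \cite{Bro84}. We fix one. Let $V$ be the group of series $\sum u_gx_g$, with $x_g\in E$, of well-ordered support. Put $A=\End_{\Z}(V)$. Left multiplication embeds $E*G$ in $A$.

\begin{definition}
An expression is \emph{admissible} if it is defined in $A$, and \emph{null} if its value there is zero. Let $\alpha$ be an ordinal. A homomorphism $\rho\colon E*H\to B$ to a non-zero ring is \emph{faithful below $\alpha$} if every admissible $e$ over $H$ with $c(e)<\alpha$ is defined under $\rho$, with $\rho(e)=0$ if $e$ is null and $\rho(e)\in B^\times$ otherwise.
\end{definition}

A homomorphism $\pi\colon H\to Q$ to an ordered group induces
\[
\rho_\pi\colon E*H\to A((Q)),\qquad m\mapsto m\,\pi(h)\quad\text{for a monomial $m$ over $h$}.
\]
We shall prove the following statement by induction on $\alpha$.
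\begin{quote}
$\IH(\alpha)$: For all $H\leq G$ and all such $\pi$, the map $\rho_\pi$ is faithful below $\alpha$.
\end{quote}
The case $Q=1$ says that admissible expressions of complexity less than $\alpha$ are zero or invertible in $A$.

\subsection*{Matrix entries}
Let $H$ act on an ordered set $Y$, preserving the order. Any $\rho\colon E*H\to B$ induces a homomorphism $\rho^Y\colon E*H\to M_Y(B)$. It sends a monomial $m$ over $h$ to the matrix with entries $\rho(m)$ at the places $(hy,y)$.

\begin{proposition}\label{prop:entries}
Assume $\IH(\alpha)$, and let $\rho$ be faithful below $\alpha$. Let $e$ be a non-empty admissible expression over $H$ with $c(e)\leq\alpha$, all of whose denominators have monotone values under $\rho^Y$. Let $g\in\Pi(e)$ and $y\in Y$.
\begin{enumerate}
\item The column $y$ of $\rho^Y(e)$ is supported on $gH(e)y$.
\item If $H(e)$ fixes $y$, the entry at $(gy,y)$ is $\rho(e)$.
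\item Otherwise every entry of this column has the form $\rho(f)$, where $f$ is admissible over $H$ and $c(f)<c(e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the construction of $e$. For a term $\tau$, assertion (3) says that the entries are values of sums of terms of weight less than $w(\tau)$. Monomials are clear.

\emph{Inverses.} Let $a$ be a denominator and $g\in\Pi(a)$. Put $T=\rho^Y(a)$, with order automorphism $F$. Consider the column $x=F(y)$ of $T^{-1}$. By (1) for $a$ we have $x\in gH(a)y$, so $H(a^{-1})$ fixes $x$ if and only if $H(a)$ fixes $y$. If it does, the column $y$ of $T$ has the single entry $\rho(a)$. The column $x$ of $T^{-1}$ then has the single entry $\rho(a)^{-1}$, which proves (2).

In general, Lemma~\ref{lem:inverse} writes the entries of the column $x$ as finite signed sums of products of elements $T_{x'y'}$ and $T_{F(y'),y'}^{-1}$. By (1) for $a$, only indices $y'\in H(a)y$ occur. This gives (1) for $a^{-1}$.

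If $H(a)$ does not fix $y$, it fixes none of these $y'$. Hence $T_{x'y'}=\rho(a_{x'y'})$ with $c(a_{x'y'})<c(a)$. The expressions representing leading entries are not null, since their values are units. By $\IH(\alpha)$ their inverses are admissible. All denominators in the resulting terms have complexity less than $c(a)$, so these terms have weight less than $\omega^{c(a)}=w(a^{-1})$. This gives (3).

\emph{Products.} Let $\tau=\tau'\tau''$ and $g''\in\Pi(\tau'')$. Assertions (1) and (2) follow from \eqref{eq:source}. The entries of each factor are values of sums of terms whose weight is at most the weight of that factor. Suppose $H(\tau)$ does not fix $y$. Then either $H(\tau'')$ does not fix $y$, or it does and $H(\tau')$ does not fix $g''y$. In either case one of the two weights drops, and (3) follows.

\emph{Sums.} Let $e=\sum\tau_i$ and $g_i\in\Pi(\tau_i)$. Again (1) and (2) follow from \eqref{eq:source}. The contribution of $\tau_i$ to the entry $(x,y)$ is represented by an expression of complexity at most $\omega^{w(\tau_i)}$. The complexity is smaller unless $H(\tau_i)$ fixes $y$ and $x=g_iy$. If these conditions hold for all $i$, then $H(e)$ fixes $y$. This proves (3).
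\end{proof}

We mostly apply this to a product of two rings. An element of a product which is zero or a unit vanishes in one factor if and only if it vanishes in the other.

\begin{corollary}\label{cor:coeff}
Assume $\IH(\alpha)$. Let $B=A$, or let $B=A\times B'$ where $E*H\to B'$ is faithful below $\alpha$. Let $\pi\colon H\to Q$ be a homomorphism to an ordered group, and map $E*H$ to $B((Q))$ by $m\mapsto m\,\pi(h)$. Then every admissible $e$ over $H$ with $c(e)\leq\alpha$ is defined in $B((Q))$, and its denominators have monotone values. If $c(e)<\alpha$ or $\pi(H(e))\neq1$, each coefficient of its value is zero or a unit of $B$.
\end{corollary}

\begin{proof}
Use induction on $c(e)$. The value of a denominator has coefficients which are zero or units. It is non-zero, because by $\IH(\alpha)$ its image in $A((Q))$ is non-zero. So it is monotone, and Proposition~\ref{prop:entries} applies with $Y=Q$.
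\end{proof}

\section{Changing the order}\label{sect:change}

Throughout this section and the next, we assume $\IH(\alpha)$. We fix an admissible expression $e$ of complexity $\alpha$ which is over its source $H=H(e)\neq1$. Let $\pi\colon H\to Q$ be a non-trivial homomorphism to an ordered group. By Corollary~\ref{cor:coeff}, the series $\rho_\pi(e)$ is zero or monotone.

\begin{proposition}\label{prop:indep}
Suppose that $H$ is not exceptional, or that $E*H$ has a Hughes-free division ring. Then whether $\rho_\pi(e)$ vanishes does not depend on the non-trivial homomorphism $\pi$.
\end{proposition}

We may assume that $\pi$ is onto. Being finitely generated, $Q$ has a largest proper convex subgroup. H\"older's theorem then gives a non-zero order-preserving homomorphism $\psi\colon Q\to\R$. Our first lemma reduces the proposition to characters.

\begin{lemma}\label{lem:top}
For any such $\psi$, we have $\rho_\pi(e)=0$ if and only if $\rho_{\psi\pi}(e)=0$.
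\end{lemma}

\begin{proof}
Put $B'=A((Q))$. Grouping terms according to $\psi$ gives an injective homomorphism $B'\to B'((\R))$. Apply Corollary~\ref{cor:coeff} to $A\times B'$ and $\psi\pi$. The two components of the value of $e$ are $\rho_{\psi\pi}(e)$ and the regrouped series $\rho_\pi(e)$, and they have the same support.
\end{proof}

\begin{lemma}\label{lem:sphere}
Proposition~\ref{prop:indep} holds if $k=b_1(H)\geq2$.
\end{lemma}

\begin{proof}
Let $\pi\colon H\to\Z^k$ be onto. The orders on $\Z^k$ form a compact space $\mathcal O$, with the topology of pointwise convergence. We first show that the vanishing of $\rho_\pi(e)$ is a locally constant condition on $\mathcal O$.

Fix an order. For a monoid $S$ generated by finitely many positive elements, let $A_S$ be the ring of series supported on finitely many translates of $S$. Let $a\in A_S$ be monotone, with leading exponent $x$. By Dickson's lemma, its support is covered by translates $y+S$ for finitely many $y$ in the support. After adjoining the elements $y-x$ to $S$, the series $a$ becomes a unit of $A_S$. Hence $e$ is defined in some $A_S$. This ring lies in $A((\Z^k))$ for every order which makes the generators of $S$ positive. The series $\rho_\pi(e)$ is the same for all these orders.

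Thus $\mathcal O$ is the union of two compact sets, on which $\rho_\pi(e)$ is zero and non-zero respectively. For each of them, consider the unit vectors $\psi\in\operatorname{Hom}(\Z^k,\R)$ which preserve some order in that set. We obtain two closed sets covering the sphere $S^{k-1}$, and they are disjoint by Lemma~\ref{lem:top}. As the sphere is connected, one of them is empty. The claim follows by another application of Lemma~\ref{lem:top}.
\end{proof}

If $b_1(H)=1$, there are just two surjections $\pm\varphi\colon H\to\Z$. By Lemma~\ref{lem:top}, what remains to be shown is
\begin{equation}\label{eq:pm}
\rho_\varphi(e)=0\quad\Longleftrightarrow\quad\rho_{-\varphi}(e)=0.
\end{equation}

\begin{lemma}\label{lem:given}
If $E*H$ has a Hughes-free division ring $D$, then \eqref{eq:pm} holds.
\end{lemma}

\begin{proof}
Let $\beta\leq\alpha$, and suppose that $E*H\to D$ is faithful below $\beta$. Let $f$ be admissible of complexity $\beta$, over its source $K\leq H$. Suppose $K\neq1$, and let $\chi\colon K\to\Z$ be onto, with kernel $N$ and with $\chi(s)=1$.

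By Hughes-freeness, $D_K$ is the Ore division ring of the skew Laurent polynomial ring $D_N[u_s^{\pm1}]$. So $du_s^j\mapsto du_s^jt^j$ extends to an embedding $D_K\to D((t))$. Corollary~\ref{cor:coeff}, applied to $\beta$ and $A\times D$, now shows that
\[
f=0\text{ in }D\quad\Longleftrightarrow\quad\rho_\chi(f)=0.
\]

If $\beta<\alpha$, the right side means that $f$ is null. Expressions over the trivial group take their values in $E$ and need no argument. By induction on $\beta$, the map $E*H\to D$ is therefore faithful below $\alpha$. Now take $\beta=\alpha$, $f=e$ and $\chi=\pm\varphi$.
\end{proof}

\section{Actions on the line}\label{sect:line}

Consider the group of affine maps generated by $\xi\mapsto2\xi$ and $\xi\mapsto\xi+1$. Comparing two maps by their values at a point gives a left order, once ties are broken. Far to the right, the map with the larger slope is the larger one. Far to the left, it is the smaller one. Moving the point therefore interpolates between a character and its negative. We use such an interpolation to complete the proof of Proposition~\ref{prop:indep}.

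\begin{proposition}\label{prop:line}
If $b_1(H)=1$ and $H$ has a non-cyclic orderable quotient $Q$, then \eqref{eq:pm} holds.
\end{proposition}

The character $\varphi$ factors through $Q$, and we keep the name $\varphi$ for the induced map. Its kernel $M\leq Q$ is non-trivial and carries an order invariant under conjugation by $Q$. Let $Q^\pm$ be the ordered group in which $g>1$ means that $\pm\varphi(g)>0$ or that $g$ is a positive element of $M$. The proof takes four steps.

\subsection{Step 1: Construction of the action}

The first case of the next lemma is the eigenvalue argument of \cite{CR12}. The second is modelled on Plante's action of $\Z\wr\Z$ \cite{Pla83}.

\begin{lemma}\label{lem:action}
After possibly replacing $\varphi$ by $-\varphi$, the group $Q$ acts on $\R$ by increasing homeomorphisms in such a way that:
\begin{enumerate}
\item there is no global fixed point;
\item every positive $n\in M$ satisfies $n\xi\geq\xi$ for all $\xi$;
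\item every $g$ with $\varphi(g)>0$ has a fixed point $c$ such that $g\xi<\xi$ for $\xi<c$ and $g\xi>\xi$ for $\xi>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s$ with $\varphi(s)=1$, and let $\sigma$ be conjugation by $s$ on $M$. The group $M$ is generated by the $\sigma$-orbits of finitely many positive elements. Let $z$ be the largest of them. Inverting $s$ if necessary, we may assume $\sigma(z)\geq z$.

Suppose first that $\sigma(z)\leq z^m$ for some $m$. Then the powers of $z$ are cofinal in $M$. So $M$ has a largest proper convex subgroup $C$, which is normal in $Q$. The quotient $M/C$ embeds in $\R$, and $\sigma$ acts on it as multiplication by some $\lambda\geq1$. If $\lambda=1$, then $Q/C$ is abelian of rank at least two, contrary to $b_1(H)=1$. Hence $\lambda>1$, and the affine action $ns^k\cdot\xi=\lambda^k\xi+\bar n$ has the required properties.

Now suppose that $\sigma(z)>z^m$ for all $m$. Then the elements $\sigma^k(z)$ are cofinal in $M$. Write $|x|=\max(x,x^{-1})$. The set
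\[
C=\{x\in M: |x|<\sigma^k(z)\text{ for all }k\in\Z\}
\]
is a $\sigma$-invariant convex subgroup. Any $v>C$ lies between two elements $\sigma^i(z)$ and $\sigma^j(z)$. Consequently the $\sigma^k(v)$ are cofinal, while the powers of $v$ are not. It follows that $\sigma(v)>v^m$ for all $m$.

The ordered set $M/C$ of cosets $xC$ is countable and has no endpoints. It is dense, since $x\sigma^{-1}(v)C$ lies strictly between $xC$ and $xvC$. Its Dedekind completion is thus $\R$. The action $g(x)=n\sigma^k(x)$ of $g=ns^k$ on $M$ induces an action on $M/C$, and hence on $\R$. Properties (1) and (2) are clear.

Let $k>0$. For $x>C$ with $x\geq|n|$ we have $g(x)>x$ and $g(x^{-1})<x^{-1}$. So $g$ has a fixed point $c\in\R$. For any $x$ and any $v>C$, the elements
\[
g^j(x)^{-1}g^j(xv)=\sigma^{jk}(v),\qquad j\geq0,
\]
are cofinal in $M$. Hence $g$ maps no bounded non-degenerate interval into itself. Applied to intervals with endpoint $c$, this gives (3).
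\end{proof}

\subsection{Step 2: A family of left orders}

Let $\Pc$ be the complete totally ordered set obtained from $[-\infty,+\infty]$ by splitting every real number $\xi$ into two points $\xi^-<\xi^+$. The group $Q$ acts on $\Pc$.

To each $p\in\Pc$ we attach a left order $\leq_p$ on $Q$. For $p=\pm\infty$ it is the order of $Q^\pm$. For $p=\xi^\pm$, put $x<_py$ if $x\xi<y\xi$, or if $x\xi=y\xi$ and $x<y$ in $Q^\pm$. These orders have the following properties.
\begin{enumerate}
\item[(O1)] $x\leq_{gp}y$ if and only if $xg\leq_pyg$.
\item[(O2)] If $x\leq_py$, then $xp\leq yp$.
\item[(O3)] The set $\{p:x<_py\}$ is empty, or all of $\Pc$, or of the form $\{p\geq c^+\}$ or $\{p\leq c^-\}$ with $c\in\R$.
\end{enumerate}
The first two follow from the definition. The third is Lemma~\ref{lem:action}, applied to $x^{-1}y$ or its inverse.

\begin{definition}
A \emph{kernel} is a function $T\colon Q\times\Pc\to A$ such that, for every $p$, the matrix
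\[
T^p=\bigl(T(xy^{-1},yp)\bigr)_{x,y\in Q}
\]
lies in $M_{(Q,\leq_p)}(A)$. It is \emph{monotone} if every $T^p$ is. The \emph{column} of $T$ at $p$ is the function $g\mapsto T(g,p)$, and its \emph{row} at $p$ is the function $g\mapsto T(g,g^{-1}p)$.
\end{definition}

Equivalently, a kernel is a family of matrices $T^p$ satisfying $T^{gp}_{x,y}=T^p_{xg,yg}$. So kernels form a ring $\Kc$, and monotone kernels are units by Lemma~\ref{lem:inverse}. On a vector $v$ whose support is well-ordered for $\leq_p$, the matrix $T^p$ acts by
\begin{equation}\label{eq:conv}
(T^pv)_h=\sum_{g\in Q}T(hg^{-1},gp)\,v_g.
\end{equation}
The column of a product $T_1T_2$ at $p$ is $T_1^p$ applied to the column of $T_2$ at $p$.

\subsection{Step 3: One-sided constancy}

Call the points $\xi^-$ and $+\infty$ \emph{left limits}, and the points $\xi^+$ and $-\infty$ \emph{right limits}.

\begin{definition}
A kernel is \emph{left constant} if for each left limit $q$ there is $p<q$ such that its columns at all points of $[p,q]$ agree. It is \emph{right constant} if for each right limit $q$ there is $p>q$ such that its rows at all points of $[q,p]$ agree.
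\end{definition}

\begin{lemma}\label{lem:constant}
The left constant kernels form a subring of $\Kc$ which contains the inverses of its monotone elements. The same holds for the right constant kernels.
\end{lemma}

\begin{proof}
Reverse the order of $\Pc$ and all the orders $\leq_p$, replace $A$ by $A^{op}$, and transpose all the matrices $T^p$. This preserves (O1)--(O3), the support condition and monotonicity, and it exchanges rows with columns. It therefore suffices to treat left constant kernels. Sums are clear.

Fix a left limit $q$. Call $S\subseteq Q$ \emph{steady} if it is well-ordered for $\leq_q$ and for $\leq_p$, for some $p<q$. Every sequence in such a set has a subsequence which is non-decreasing for both orders. By (O3) it is then non-decreasing for all $\leq_r$ with $r\in[p,q]$. In other words,
\begin{equation}\label{eq:wqo}
\text{the relation ``$x\leq_ry$ for all $r\in[p,q]$'' well-quasi-orders $S$.}
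\end{equation}
In particular $S$ has finitely many minimal elements for this relation, and finite unions of steady sets are steady. Applying (O3) to the minimal elements gives:
\begin{equation}\label{eq:lead}
\text{the $\leq_q$-least element of $S$ is $\leq_r$-least for all $r\leq q$ near $q$.}
\end{equation}

\emph{Claim.} If $T$ is left constant and $S$ is steady, then for all $r\leq q$ near $q$ we have $T(-,gr)=T(-,gq)$ simultaneously for all $g\in S$.

Otherwise there are $r_i\uparrow q$ and $g_i\in S$ with $T(-,g_ir_i)\neq T(-,g_iq)$. By \eqref{eq:wqo} we may assume that $(g_i)$ is non-decreasing for all $\leq_r$ with $r\in[r_1,q]$. By (O2), both sequences $(g_ir_i)$ and $(g_iq)$ are non-decreasing. They have the same supremum, because
\[
g_ir_i\leq g_iq=\sup_jg_ir_j\leq\sup_jg_jr_j.
\]
Along either sequence, the column of $T$ is eventually the column at this supremum. This contradiction proves the claim.

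By \eqref{eq:conv}, the claim shows that products of left constant kernels are left constant. Together with the support condition, it also shows that
\begin{equation}\label{eq:steady}
\{fg: g\in S,\ T(f,gq)\neq0\}\text{ is steady.}
\end{equation}

Now let $T$ be monotone and left constant. Write $T=L(1-U)$, where $L$ retains the leading entry of each column. By \eqref{eq:lead}, $L$ is left constant. If its column on $[p,q]$ is the single entry $a$ at $g$, then the column of $L^{-1}$ on $[gp,gq]$ is the single entry $a^{-1}$ at $g^{-1}$. By monotonicity, every left limit arises as such a point $gq$. So $L^{-1}$ and $U$ are left constant. Moreover, the column of $U$ at any $r$ is supported on elements $>_r1$.

Let $v$ be the column of $(1-U)^{-1}$ at $q$, and let $S$ be its support. We have $v=\delta_1+U^qv$. It suffices to show that $S$ is steady. For then the claim gives $v=\delta_1+U^rv$ for $r$ near $q$, so that $v$ is also the column at $r$.

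The equation for $v$ shows that each $h\neq1$ in $S$ has a \emph{predecessor}: an element $g\in S$ with $h=fg$ and $U(f,gq)\neq0$. In particular $g<_qh$.

Suppose that $S$ is not steady, and let $S_0$ be its smallest $\leq_q$-initial segment which is not steady. Put $q'=\sup S_0q$. This is a left limit. So there are $g_0\in S_0$ and $p_0<q$ such that the columns of $U$ agree on
\[
I=[g_0p_0,q'].
\]
Let $\Phi$ be their common support. Its elements are positive at every point of $I$. As in \eqref{eq:wqo}, it is well-quasi-ordered by simultaneous comparison on $I$.

The segment $S_1=\{g\in S:g<_qg_0\}$ is steady by minimality. Let $Z$ consist of the elements of $S_0\setminus S_1$ which equal $1$ or have a predecessor in $S_1$. By \eqref{eq:steady}, $Z$ is steady. Choose $p\in[p_0,q)$ such that $Z$ is well-ordered for $\leq_p$ and $z\geq_pg_0$ for all $z\in Z$. This is possible by \eqref{eq:lead}, applied to $Z\cup\{g_0\}$.

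Following predecessors, write each $h\in S_0\setminus S_1$ as
\[
h=f_k\cdots f_1z,\qquad z\in Z,\quad f_j\in\Phi,
\]
with all partial products $u=f_j\cdots f_1z$ in $S_0\setminus S_1$. All of them satisfy $up\in I$. Indeed, $up\leq uq\leq q'$ and $zp\geq g_0p_0$. If $up\in I$, then $f_{j+1}up\geq up$ by (O2).

Take an infinite sequence in $S_0\setminus S_1$, and pass to a subsequence in which the elements $z$ are non-decreasing for $\leq_p$. Higman's lemma \cite{Hig52} says that the words over a well-quasi-ordered alphabet are well-quasi-ordered by domination of subwords. So some member $h$ of the sequence has its word $f_k\cdots f_1$ dominated, letter by letter, by a subword of the word of a later member $h'$.

Suppose that $u\leq_pu'$, that $u'p\in I$, and that $f,f'\in\Phi$ satisfy $f\leq f'$ on $I$. Then (O1) gives
\[
fu\leq_pfu'\leq_pf'u'\qquad\text{and}\qquad u\leq_pu'\leq_pf'u'.
\]
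Induction along the word of $h'$ yields $h\leq_ph'$. Thus $S_0\setminus S_1$ is well-ordered for $\leq_p$. So $S_0$ is steady, a contradiction.
\end{proof}

\subsection{Step 4: Crossing the line}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Put $B^\pm=A((Q^\pm))$. By $\IH(\alpha)$, the map $\rho\colon E*H\to B^+\times B^-$ is faithful below $\alpha$. Consider the subring
\[
\Bc\subseteq M_\R(B^+)\times M_\R(B^-)\times B^+\times B^-
\]
of those $X=(X^+,X^-,X^{+\infty},X^{-\infty})$ for which each entry $X^\pm_{\eta\xi}$ is supported on $\{g:g\xi=\eta\}$. The maps $\rho^\R$ and $\rho$ together give a homomorphism $E*H\to\Bc$.

To $X\in\Bc$ we attach a kernel $T$. Let $T(g,\xi^\pm)$ be the coefficient of $g$ in $X^\pm_{g\xi,\xi}$, and let $T(g,\pm\infty)$ be its coefficient in $X^{\pm\infty}$. The support condition at $\pm\infty$ is Example~\ref{ex:series}. At $\xi^\pm$, take a sequence as in \eqref{eq:support}. The pairs $(x_i\xi,y_i\xi)$ are eventually constant, by the support condition for $X^\pm$. From then on, $(x_iy_i^{-1})$ is a strictly decreasing sequence in the support of a single element of $B^\pm$, which is impossible.

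We obtain an injective ring homomorphism $\Bc\to\Kc$. Elements of $E*H$ go to kernels independent of $p$, which are left and right constant.

Call $X$ \emph{regular} if $(X^+,X^-)$ is monotone in $M_\R(B^+\times B^-)$, and if $X^{\pm\infty}$ and the leading entries of $X^\pm$ are monotone series. By Lemma~\ref{lem:inverse}, such an $X$ is a unit of $\Bc$. Its kernel is monotone. To see this, let $F$ be the order automorphism of $\R$ belonging to $X$. For $p=\xi^\pm$, the leading entries of $T^p$ carry the fibre $\{y:y\xi=\eta\}$ onto the fibre over $F(\eta)$ by a left translation, and every fibre arises in this way.

Now let $f$ be $e$, or an admissible expression over $H$ of smaller complexity. We prove by induction on $c(f)$:
\begin{quote}
$f$ is defined in $\Bc$, its kernel is left and right constant, and its value is zero or regular.
\end{quote}
For $f=e$, this says that the values of $e$ in $B^+$ and $B^-$ vanish together. By Lemma~\ref{lem:top}, that is \eqref{eq:pm}.

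The denominators of $f$ have non-zero values in $B^+$, so they are regular by induction. Thus $f$ has a value $X\in\Bc$. By Lemma~\ref{lem:constant}, its kernel $T$ is left and right constant.

As $H(e)=H$ has no fixed point in $\R$, Proposition~\ref{prop:entries} shows that every entry of $(X^+,X^-)$ is the value of an admissible expression of complexity less than $\alpha$. Hence $X^+$ and $X^-$ have their non-zero entries at the same places. By Corollary~\ref{cor:coeff}, these entries are monotone series, and so are $X^{\pm\infty}$ unless they vanish. Define
\[
F(\xi)=\min\{\eta:X^\pm_{\eta\xi}\neq0\}\in\R\cup\{\infty\},
\]
with $F(\xi)=\infty$ for a zero column. This does not depend on the sign. We must show that either $F\equiv\infty$ and both $X^{\pm\infty}$ vanish, or $F$ is an increasing bijection of $\R$ and neither vanishes.

Left constancy together with \eqref{eq:lead}, and right constancy, give the following two facts.
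\begin{enumerate}
\item[(i)] For each $\xi$ there is an interval $(\xi-\delta,\xi]$ on which $F$ is identically $\infty$ or is the action of a single element of $Q$. The same holds on some interval unbounded above, and there the first case occurs exactly when $X^{+\infty}=0$.
\item[(ii)] For each $b\in[-\infty,\infty)$ there is $b'>b$ with the following property. If $T(g,\xi^+)\neq0$ and $g\xi\in[b,b')$, then $F(g^{-1}\eta)\leq\eta$ for all real $\eta\in[b,b')$. For $b=-\infty$, such a pair $(g,\xi)$ exists exactly when $X^{-\infty}\neq0$.
\end{enumerate}
If $F(a)<\infty$, then (ii) with $b=F(a)$ yields
\begin{equation}\label{eq:usc}
\limsup_{\xi\downarrow a}F(\xi)\leq F(a).
\end{equation}

Fix $\xi_0\in\R$, and suppose first that $F(\xi_0)=\infty$. By (i), there is a maximal interval $(a,\xi_0]$ on which $F\equiv\infty$. If $a$ were real, \eqref{eq:usc} would force $F(a)=\infty$, and (i) would enlarge the interval. So $F\equiv\infty$ on $(-\infty,\xi_0]$.

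Suppose instead that $F(\xi_0)<\infty$. By (i), there is a maximal interval $(a,\xi_0]$ on which $F$ is finite, continuous and strictly increasing. Let $b$ be the infimum of $F$ on this interval, and take $b'$ from (ii). For $\xi>a$ close to $a$ we have $b<F(\xi)<b'$. Choose $g$ with $T(g,\xi^+)\neq0$ and $g\xi=F(\xi)$. We claim that
\[
g^{-1}b\leq a.
\]
Otherwise $b$ is real, $g^{-1}b$ lies in $(a,\xi)$, and (ii) gives $F(g^{-1}b)\leq b$. But $F>b$ on $(a,\xi_0]$.

If $a$ were real, we would have $ga\in[b,F(\xi))$, and so $F(a)\leq ga<F(\xi)$ by (ii). Letting $\xi\downarrow a$ and using \eqref{eq:usc}, we would get $F(a)=b$. Then (i) would enlarge the interval. Hence $a=-\infty$, and the claim shows that $b=-\infty$ as well.

Since $\xi_0$ was arbitrary, $F$ is everywhere infinite or everywhere finite. In the first case $X=0$, by (i) and (ii). In the second case $F$ is continuous, strictly increasing and unbounded below, and it is unbounded above by (i). Both $X^{\pm\infty}$ are then non-zero, by (i) and (ii). So $X$ is regular.
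\end{proof}

Lemmas~\ref{lem:sphere} and \ref{lem:given} and Proposition~\ref{prop:line} together prove Proposition~\ref{prop:indep}.

\begin{remark}\label{rmk:klein}
Two properties of the action were used. The absence of a global fixed point makes the complexity drop at every point of the line. The fact that each group element changes sign at most once gives one-sided constancy. For an exceptional group no such action need exist. The Klein bottle group has only four left orders, so there is nothing along which to interpolate. Its subgroup of index two is $\Z^2$, but rewriting an expression over that subgroup can raise its complexity.
\end{remark}

\section{The division ring}

\begin{theorem}\label{thm:main}
Let $G$ be locally indicable. Then $E*G$ has a Hughes-free division ring if and only if $E*H$ has one for every exceptional subgroup $H\leq G$.
\end{theorem}

To prove it, we have to pass from formal series back to operators on $V$. We use Conrad's description of his orders \cite{Con59}. If $K\neq1$ is a finitely generated subgroup of $G$, then the smallest convex subgroup $C\supseteq K$ has an order-preserving homomorphism $\psi\colon C\to\R$ whose kernel is the largest proper convex subgroup of $C$. In particular $\psi(K)\neq0$.

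\begin{lemma}\label{lem:sum}
Let $e$ and $H$ be as in \S\ref{sect:change}. If $\rho_\chi(e)=0$ for all non-zero $\chi\colon H\to\R$, then $e$ is null. If $\rho_\chi(e)\neq0$ for all such $\chi$, then $e$ is a unit of $A$.
\end{lemma}

\begin{proof}
For $x\in G$, take $C$ and $\psi$ as above for $K=x^{-1}Hx$, and put $Y=xC$. This set is convex and $H$-invariant. Replacing $x$ by another element of $Y$ conjugates $K$ inside $C$ and does not change $\psi(K)$, so it does not change $C$. Hence the sets $Y$ partition $G$.

Let $V_Y\subseteq V$ consist of the series supported on $Y$. By convexity, $V$ is the set of families in $\prod V_Y$ whose non-zero members have a well-ordered set of indices. Thus $A'=\prod_Y\End(V_Y)$ is a subring of $A$ containing $E*H$. It suffices to evaluate $e$ in each factor.

Fix $Y=xC$. Put $\chi(h)=\psi(x^{-1}hx)$ and $Y_j=x\psi^{-1}(j)$ for $j\in\R$. The $Y_j$ are convex, and $hY_j=Y_{j+\chi(h)}$. Let $A_r\subseteq A'$ consist of the operators which act on $V_Y$ componentwise by maps $V_{Y_j}\to V_{Y_{j+r}}$. We have $A_rA_{r'}\subseteq A_{r+r'}$. If an element of $A_r$ is a unit of $A$, its inverse lies in $A_{-r}$.

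The series $\sum a_rt^r\in A((\R))$ with $a_r\in A_r$ therefore form a subring $\Lambda$. It contains $\rho_\chi(E*H)$ and the inverses of its monotone elements. By Corollary~\ref{cor:coeff}, $e$ is defined in $\Lambda$, and $\rho_\chi(e)$ is zero or a unit of $\Lambda$.

The sum of two well-ordered subsets of $\R$ is well-ordered, and each of its elements is a sum in only finitely many ways. So $\sum a_rt^r\mapsto\sum a_r$ is a well-defined ring homomorphism $\Lambda\to\End(V_Y)$, compatible with $E*H$. Thus $e$ is zero on $V_Y$ if $\rho_\chi(e)=0$, and invertible on $V_Y$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D$ is Hughes-free for $E*G$, then $D_H$ is Hughes-free for $E*H$. For the converse, we prove $\IH(\alpha)$ for all $\alpha$. Only the successor step needs an argument.

Assume $\IH(\alpha)$, and let $e$ be a non-empty admissible expression of complexity $\alpha$. We may take $e$ to be over its source $H$. If $H=1$, its value lies in $E$, and there is nothing to prove. Otherwise Proposition~\ref{prop:indep} applies. So the series $\rho_\pi(e)$, for $\pi$ non-trivial on $H$, are all zero or all units. By Lemma~\ref{lem:sum}, $e$ is null in the first case and a unit of $A$ in the second. This also settles the homomorphisms $\pi$ which are trivial on $H$, and $\IH(\alpha+1)$ follows.

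The values of admissible expressions thus form a division ring $D\subseteq A$, generated by $E*G$. For $N\leq G$, the subring $D_N$ consists of the values of admissible expressions over $N$.

Let $H=N\rtimes\langle s\rangle$ with $s\neq1$, and let $\varphi\colon H\to\Z$ be the projection. Suppose that $\sum_jd_ju_s^j=0$ with $d_j\in D_N$. Represent each $d_j$ by an admissible expression $e_j$ over $N$. The expression $\sum_je_ju_s^j$ is null, so its value $\sum_jd_ju_s^jt^j$ under $\rho_\varphi$ is zero. Hence all $d_j$ vanish, and $D$ is Hughes-free.
\end{proof}

\section{Applications}

\begin{corollary}\label{cor:main}
Let $G$ be a torsion-free group in which every non-cyclic finitely generated subgroup has a non-cyclic orderable quotient. Then $G$ is Hughes-free embeddable.
\end{corollary}

\begin{proof}
A non-trivial finitely generated orderable group maps onto $\Z$, so $G$ is locally indicable. Its exceptional subgroups are infinite cyclic. For these, the Ore division ring of the crossed product is Hughes-free. Now apply Theorem~\ref{thm:main}.
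\end{proof}

\begin{corollary}\label{cor:products}
If the groups $G_i$ satisfy the hypothesis of Corollary~\ref{cor:main}, then so does every subgroup of $\prod_iG_i$.
\end{corollary}

\begin{proof}
Let $H\leq\prod G_i$ be finitely generated and non-cyclic. If some projection of $H$ is non-cyclic, it has a non-cyclic orderable quotient. Otherwise $H$ is free abelian, and so is itself orderable.
\end{proof}

The remaining applications use the theorem of Hughes \cite{Hug72} that an extension of one Hughes-free embeddable group by another is Hughes-free embeddable. In particular, $H$ is Hughes-free embeddable as soon as $N(H)$ is.

\begin{corollary}\label{cor:alex}
Let $G$ be locally indicable. Suppose that for each finitely generated $H\leq G$ with $b_1(H)=1$, either the Alexander polynomial has a positive real root or $N(H)$ is Hughes-free embeddable. Then $G$ is Hughes-free embeddable.
\end{corollary}

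\begin{proof}
A root $\lambda>0$ gives a surjection $H_1(N(H);\R)\to\R[t^{\pm1}]/(t-\lambda)$. This includes the case of the zero polynomial. We obtain a homomorphism from $H=N(H)\rtimes\Z$ to the orderable group $\R\rtimes_\lambda\Z$, with non-cyclic image. So $H$ is not exceptional.

Exceptional groups have $b_1=1$. Hence every exceptional subgroup $H\leq G$ has Hughes-free embeddable $N(H)$, and is itself Hughes-free embeddable. Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:chain}
Let $G$ be locally indicable and not Hughes-free embeddable. Then $G$ contains exceptional subgroups $H_1>H_2>\cdots$ with $H_{i+1}\leq N(H_i)$, none of which is Hughes-free embeddable.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, some exceptional subgroup $H_1$ is not Hughes-free embeddable. Then neither is $N(H_1)$, and we can repeat the argument inside $N(H_1)$.
\end{proof}

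\end{document}
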